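# A short proof of the support theorem for the generalized KdV equation

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification.* Primary 35Q53; secondary 35B60.

## §1. Introduction.

Can a nonzero solution of the $k$-generalized Korteweg-de Vries equation

$$(1.1)\qquad \partial_t u+\partial_x^3u+u^k\partial_xu=0,\qquad (x,t)\in\mathbb R\times[t_1,t_2],\quad k\in\mathbb Z^+,$$

vanish on the same half-line at two times $t_1<t_2$? That is, can it satisfy

$$(1.2)\qquad \operatorname{supp}u(\cdot,t_j)\subseteq(-\infty,b),\ \ j=1,2,\qquad\text{or}\qquad \operatorname{supp}u(\cdot,t_j)\subseteq(a,\infty),\ \ j=1,2\ ?$$

In 1987, J.-C. Saut and B. Scheurer [SaSc] used a local Carleman estimate to show that vanishing on an open set of space-time propagates along the lines $t=$ const. In 1992, B. Zhang [Z] ruled out (1.2) for $k=1$ by inverse scattering. In 1997, J. Bourgain [B] used complex analysis to treat solutions that stay compactly supported during a time interval.

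C. E. Kenig, G. Ponce and L. Vega answered the question for all $k$, and more generally for

$$(1.3)\qquad \partial_tu+\partial_x^3u+F(x,t,u,\partial_xu,\partial_x^2u)=0,\qquad (x,t)\in\mathbb R\times[t_1,t_2].$$

**Theorem 1.1** [KePoVe1]. *Let $F(x,t,z)$, $z=(z_0,z_1,z_2)$, be $C_b^5$ in $(x,t)$ and grow polynomially in $z$, with $z_2$ occurring only in terms of order at least two. Let $u\in C([t_1,t_2]:H^6)\cap C^1([t_1,t_2]:H^3)$ be a real solution of (1.3). If $z_2$ occurs in a quadratic term, require also $u\in C([t_1,t_2]:L^2(|x|^6dx))$. Then (1.2) implies $u\equiv0$. For (1.1), the spaces $H^6,H^3$ can be replaced by $H^4,H^1$.*

Their proof, written out for (1.1), rests on an $L^{8/7}$–$L^8$ Carleman estimate obtained from Strichartz estimates and Littlewood-Paley theory. It ends with an appeal to [SaSc].

Later work treated differences of solutions [KePoVe2] and hypotheses of fast decay [R], [EsKePoVe]. The argument of [EsKePoVe] avoids [SaSc]. It compares an upper bound, coming from Carleman estimates in mixed norms, with a lower bound, coming from a further Carleman estimate. In his work on higher order equations, P. Isaza [Is] kept this scheme but used only mixed norms with exponents $1,2,\infty$.

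We give a direct proof of Theorem 1.1, in the following stronger form.

**Theorem 1.2.** *Assume that there is a real function $\beta(x,t)$, with $\beta$ and $\partial_x\beta$ bounded and continuous, such that for every $L>0$*

$$(1.4)\qquad |F(x,t,z)-\beta(x,t)z_1|\le C_L\,(|z_0|+|z_1|^2+|z_2|^2),\qquad |z|\le L,$$

*uniformly in $(x,t)$. If*

$$(1.5)\qquad u\in C([t_1,t_2]:H^6(\mathbb R))\cap C^1([t_1,t_2]:L^2(\mathbb R))$$

*is a real solution of (1.3) satisfying (1.2), then $u\equiv0$. For the equation (1.1), $H^6$ can be replaced by $H^3$.*

Remarks: (a) Theorem 1.2 contains Theorem 1.1. In the latter, the growth condition is understood as usual to apply to $F$ and its derivatives, of which we need only those up to order two. It is also implicit that $F(x,t,0)=0$, since otherwise any $u\in C_0^\infty$ would be a solution for a suitable $F=F(x,t)$. As $\partial_{z_2}F(x,t,0)=0$, Taylor's formula gives (1.4) with $\beta=\partial_{z_1}F(x,t,0)$.

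(b) The weight $|x|^6$ is no longer needed. The coefficients of the linear part of $F$ need not decay or be small.

(c) The proof goes as follows. By interpolation, the nonlinear terms act like a bounded potential against every nondecreasing weight. An energy estimate then shows that $u$ decays like $e^{-\delta x^{3/2}}$. Since $4/3<3/2$, an $L^2$ Carleman estimate with weight $e^{\lambda x^{4/3}}$ applies, and $u$ vanishes on a half-line *that does not depend on the size of the coefficients*. The same conclusion therefore holds in every moving frame, and this gives $u\equiv0$.

(d) We use no dispersive estimates, mixed norms or local unique continuation theorem, and no commutator computation for the third order operator. Besides Parseval's identity, the only results quoted are the following inequalities on an interval $I$ of length one ([AF], Theorems 4.12 and 5.2):

$$(1.6)\qquad \sup_I|h|\le c\|h\|_{H^1(I)},\qquad \|h\|_{H^l(I)}\le c_m\|h\|_{L^2(I)}^{1-l/m}\|h\|_{H^m(I)}^{l/m},\quad 0\le l\le m.$$

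(e) Several ideas are borrowed. Lemma 2.2 is T. Kato's weighted energy estimate [K], also used in [KePoVe1], with the constants tracked. The sharp $x^{3/2}$ decay for (1.1) is in [IsLiPo]. Reducing a Carleman estimate to first order ordinary differential operators is classical, see L. Nirenberg [N]. For quadratic weights, (3.2) below is a case of Trèves' inequality ([H], §17.2), and the decomposition that proves it corresponds to the partial fractions used with linear weights in [Is]. The exponent $4/3$ is familiar from V. Z. Meshkov [M]. The moving frame is a variant of the time dependent translation in the weights of [EsKePoVe], which follow V. Isakov [Isk]. To our knowledge, what is new is the one-sided estimate of Lemma 2.1 and the way these ingredients are combined.

Section 2 contains the proof of Theorem 1.2, apart from the Carleman estimate, which is proved in Section 3. Section 4 gives two extensions and is not needed for the theorem.

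## §2. Proof of Theorem 1.2.

Let $\sigma=(t_2-t_1)^{1/3}$. Replace $u$ by $u(b+\sigma x,t_1+\sigma^3t)$ in the first case of (1.2), and by $u(a-\sigma x,t_2-\sigma^3t)$ in the second. This preserves the form of (1.3)-(1.5), and in (1.1) it only multiplies the nonlinearity by a constant. So we may take $[t_1,t_2]=[0,1]$ and

$$(2.1)\qquad u(x,0)=u(x,1)=0\qquad\text{for } x\ge0.$$

We write

$$P=\partial_t+\partial_x^3,\qquad X=C([0,1]:H^3(\mathbb R))\cap C^1([0,1]:L^2(\mathbb R)).$$

Call a real or complex valued $u\in X$ *admissible* if it satisfies (2.1) and the following condition. For some constant $M$ and some real $\beta$, with $\beta,\partial_x\beta$ bounded and continuous, the function $f=Pu+\beta\partial_xu$ obeys

$$(2.2)\qquad \int w(x)|f(x,t)|^2dx\le M\int w(x)|u(x,t)|^2dx$$

for all $t\in[0,1]$ and all nondecreasing $w:\mathbb R\to[0,\infty)$. We shall show that every admissible function is zero.

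**Lemma 2.1.** *The solution $u$ in Theorem 1.2 is admissible.*

*Proof.*

For (1.1) take $\beta=0$. Since $u^{k-1}\partial_xu$ is bounded for $u\in X$, we have $|f|\le C|u|$, which gives (2.2).

In the general case $u,\partial_xu,\partial_x^2u$ are bounded, so (1.4) gives

$$|f|\le C(|u|+|\partial_xu|^2+|\partial_x^2u|^2).$$

Fix $t$, and apply (1.6) on the interval $I=[x,x+1]$, which lies to the right of $x$:

$$|\partial_xu(x)|^2+|\partial_x^2u(x)|^2\le C\|u\|_{H^3(I)}^2\le C\|u\|_{L^2(I)}\|u\|_{H^6(I)}\le C\|u\|_{L^2(I)}.$$

Hence, with $C$ independent of $(x,t)$,

$$(2.3)\qquad |f(x,t)|^2\le C|u(x,t)|^2+C\int_x^{x+1}|u(y,t)|^2dy.$$

Multiply by $w(x)$ and integrate. Since $\int_{y-1}^yw(x)dx\le w(y)$, Fubini's theorem gives (2.2). $\square$

**Lemma 2.2.** *If $u$ is admissible, there are $C,\delta>0$ such that*

$$(2.4)\qquad \|u(\cdot,t)\|_{H^2([R,R+1])}\le Ce^{-\delta R^{3/2}},\qquad R\ge0,\quad t\in[0,1].$$

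*Proof.*

For $\gamma\ge1$ and $\epsilon>0$ consider the bounded weight $w=e^{\gamma x}/(1+\epsilon e^{\gamma x})$. With $s=\epsilon w\in(0,1)$ we have $w'=\gamma(1-s)w$ and $w'''=\gamma^2(1-6s+6s^2)w'$. Thus $0\le w'\le\gamma w$ and $|w'''|\le\gamma^3w$. Integration by parts and (2.2) give

$$(2.5)\qquad
\begin{aligned}
\frac d{dt}\int w|u|^2dx&=-3\int w'|\partial_xu|^2dx+\int\big(w'''+\partial_x(\beta w)\big)|u|^2dx+2\operatorname{Re}\int w\bar uf\,dx\\
&\le K\gamma^3\int w|u|^2dx,
\end{aligned}$$

where $K=2+M+\|\beta\|_\infty+\|\partial_x\beta\|_\infty$. By (2.1), $w\le1$ on the support of $u(\cdot,0)$. Integrating (2.5) and letting $\epsilon\downarrow0$, we obtain

$$e^{\gamma R}\int_R^\infty|u(x,t)|^2dx\le\int e^{\gamma x}|u(x,t)|^2dx\le e^{K\gamma^3}\|u(\cdot,0)\|_{L^2}^2 .$$

It suffices to consider $R\ge2K$. Choose $\gamma=(R/2K)^{1/2}$, so that $K\gamma^3-\gamma R=-R^{3/2}/\sqrt{8K}$. This proves (2.4) with $L^2$ in place of $H^2$. Now use (1.6) with $l=2$, $m=3$. $\square$

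For $\lambda\ge1$ put

$$\|v\|_\lambda^2=\int_0^1\!\!\int_1^\infty e^{2\lambda x^{4/3}}|v(x,t)|^2dxdt .$$

Since $4/3<3/2$, Lemma 2.2 shows that every admissible $u$ satisfies

$$(2.6)\qquad \|\partial_x^ju\|_\lambda<\infty,\qquad j=0,1,2,\quad\lambda\ge1 .$$

The Carleman estimate that we need is the following. It is proved in Section 3.

**Lemma 2.3.** *Let $\lambda\ge1$. Let $v\in X$ vanish for $x\le1$ and for $t=0,1$, and let $\|\partial_x^jv\|_\lambda<\infty$ for $j=0,1,2$. Then*

$$(2.7)\qquad \|v\|_\lambda+\|\partial_xv\|_\lambda\le3\lambda^{-3/2}\|Pv\|_\lambda .$$

**Lemma 2.4.** *Every admissible $u$ vanishes on $[2,\infty)\times[0,1]$.*

*Proof.*

Fix $\chi\in C^\infty(\mathbb R)$ with $0\le\chi\le1$, $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. By (2.1) and (2.6), Lemma 2.3 applies to $v=\chi u$.

For $1\le x\le2$ we only use that $Pv\in L^2$. For $x>2$ we have $v=u$ and $Pv=f-\beta\partial_xv$, and we use (2.2) with $w=e^{2\lambda x^{4/3}}$ for $x>2$ and $w=0$ otherwise. This gives

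$$\|Pv\|_\lambda\le Ce^{2^{4/3}\lambda}+C(\|v\|_\lambda+\|\partial_xv\|_\lambda),$$

with $C$ independent of $\lambda$. Insert this in (2.7). Once $3C\lambda^{-3/2}\le1/2$, the last term, which is finite, is absorbed by the left side. Hence $\|v\|_\lambda\le e^{2^{4/3}\lambda}$, and so

$$\int_0^1\!\!\int_2^\infty e^{2\lambda(x^{4/3}-2^{4/3})}|u(x,t)|^2dxdt\le1$$

for all large $\lambda$. Let $\lambda\uparrow\infty$. $\square$

*Proof of Theorem 1.2.*

Let $u$ be admissible. For $N>0$ set

$$g(t)=Nt(1-t),\qquad u_N(x,t)=u(x-g(t),t).$$

Then $u_N\in X$, and $u_N$ satisfies (2.1) because $g(0)=g(1)=0$. Moreover,

$$Pu_N+\big(\beta(x-g(t),t)+g'(t)\big)\partial_xu_N=f(x-g(t),t).$$

Translates of nondecreasing weights are nondecreasing, so $u_N$ is admissible. Lemma 2.4, applied to $u_N$, gives

$$u(x,t)=0\qquad\text{for } x\ge2-Nt(1-t).$$

As $N$ is arbitrary, $u(\cdot,t)=0$ for $0<t<1$, and by continuity for $t=0,1$. In view of Lemma 2.1, the theorem is proved. $\square$

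## §3. Proof of Lemma 2.3.

In the first three steps, $h=h(x)$ is complex valued with compact support in $[1,\infty)$, and $\varphi\in C^2((0,\infty))$ is real.

STEP 1: If $h\in H^1$ and $\mu\in\mathbb C$, then

$$(3.1)\qquad \int e^{2\varphi}\big(\varphi''+(\varphi'+\operatorname{Re}\mu)^2\big)|h|^2dx\le\int e^{2\varphi}|h'-\mu h|^2dx .$$

*Proof.*

Let $q=e^{\varphi-ix\operatorname{Im}\mu}h$ and $\rho=\varphi'+\operatorname{Re}\mu$. Then

$$e^{2\varphi}|h'-\mu h|^2=|q'-\rho q|^2\ge\rho^2|q|^2-\rho\,(|q|^2)'.$$

Integrate the last term by parts. $\square$

STEP 2: If $h\in H^3$, $\zeta\in\mathbb C$ and $\varphi$ is convex, then

$$(3.2)\qquad \int e^{2\varphi}\varphi''|h''|^2dx\le\int e^{2\varphi}|h'''+\zeta h|^2dx .$$

*Proof.*

Let $\mu_1,\mu_2,\mu_3$ be the roots of $\mu^3=-\zeta$, counted with multiplicity, and let $h_j=h''+\mu_jh'+\mu_j^2h$. Since $\sum\mu_j=\sum\mu_j^2=0$,

$$h_j'-\mu_jh_j=h'''+\zeta h,\qquad h_1+h_2+h_3=3h''.$$

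Thus $|h''|^2\le\frac13\sum|h_j|^2$. Apply (3.1) to each pair $h_j,\mu_j$. $\square$

STEP 3: If $h\in H^3$, $\zeta\in\mathbb C$ and $\varphi=\lambda x^{4/3}$ with $\lambda\ge1$, then

$$(3.3)\qquad \int e^{2\varphi}|h|^2dx\le\int e^{2\varphi}|h'|^2dx\le\frac9{4\lambda^3}\int e^{2\varphi}|h'''+\zeta h|^2dx .$$

*Proof.*

The first inequality follows from (3.1) with $\mu=0$, since $\varphi''\ge0$ and $\varphi'\ge1$ on $[1,\infty)$.

For the second, let $\psi=\varphi-\frac13\log x$. This function is convex, $e^{2\psi}=x^{-2/3}e^{2\varphi}$, and $\psi'\ge\lambda x^{1/3}$ on $[1,\infty)$. Applying (3.1) to $h'$, with weight $\psi$ and $\mu=0$, we get

$$\lambda^2\int e^{2\varphi}|h'|^2dx\le\int e^{2\varphi}x^{-2/3}|h''|^2dx=\frac9{4\lambda}\int e^{2\varphi}\varphi''|h''|^2dx .$$

Now use (3.2). $\square$

STEP 4: The inequality (2.7) holds.

*Proof.*

Suppose first that $v$ vanishes for large $x$. For $\nu\in\mathbb Z$, the Fourier coefficient

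$$v_\nu(x)=\int_0^1v(x,t)e^{-2\pi i\nu t}dt$$

belongs to $H^3$ and has compact support in $[1,\infty)$. Since $v=0$ at $t=0,1$, the corresponding coefficient of $Pv$ is $v_\nu'''+2\pi i\nu\,v_\nu$. Apply (3.3) with $\zeta=2\pi i\nu$ and sum over $\nu$. Parseval's identity gives

$$\|v\|_\lambda\le\|\partial_xv\|_\lambda\le\tfrac32\lambda^{-3/2}\|Pv\|_\lambda,$$

and (2.7) follows.

For general $v$, apply this to $\theta_Rv$, where $\theta_R(x)=1-\chi(x-R)$ and $\chi$ is as in Lemma 2.4. The terms in which a derivative falls on $\theta_R$ are supported in $x\ge R$ and bounded by $C\sum_{j\le2}|\partial_x^jv|$. Their $\|\cdot\|_\lambda$ norms therefore tend to zero as $R\uparrow\infty$. $\square$

## §4. Further Results.

Sections 2 and 3 show that every admissible function is zero. This also gives a version of the theorem of [KePoVe2] on two solutions.

**Corollary 4.1.** *Let $u_1,u_2\in X$ be real solutions of (1.1) on $\mathbb R\times[0,1]$. If $u=u_1-u_2$ satisfies (1.2), then $u_1\equiv u_2$.*

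*Proof.*

Normalize so that (2.1) holds, and take $\beta=u_1^k$. Then

$$|Pu+\beta\partial_xu|=|(u_1^k-u_2^k)\partial_xu_2|\le C|u|,$$

so $u$ is admissible. $\square$

The method also applies to complex solutions and to higher order equations, both mentioned in [KePoVe1], and to less regular nonlinearities.

**Theorem 4.2.** *Let $n=2j+1\ge3$, $0<\alpha\le1$, and let $m\ge n(1+\alpha)/\alpha$ be an integer. With $\beta$ as in Theorem 1.2, assume that for every $L>0$*

$$|F(x,t,z)-\beta(x,t)z_1|\le C_L(|z_0|+|z|^{1+\alpha}),\qquad z=(z_0,\dots,z_{n-1}),\quad|z|\le L .$$

*If $u\in C([t_1,t_2]:H^m)\cap C^1([t_1,t_2]:L^2)$ is a real or complex solution of*

$$\partial_tu+\partial_x^nu+F(x,t,u,\dots,\partial_x^{n-1}u)=0$$

*satisfying (1.2), then $u\equiv0$.*

*Proof.*

Replace $3$ by $n$ in the normalization and in the definitions of $P$ and $X$. We go through the three lemmas.

*Lemma 2.1.* Since $(1+\alpha)(1-n/m)\ge1$, (1.6) gives $\|u\|_{H^n(I)}^{1+\alpha}\le C\|u\|_{L^2(I)}$. So (2.3) and (2.2) still hold.

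*Lemma 2.2.* The contribution of $\partial_x^nu$ to the identity in (2.5) is now

$$(-1)^jn\int w'|\partial_x^ju|^2dx+\sum_{i=0}^{j-1}c_i\int w^{(n-2i)}|\partial_x^iu|^2dx ,$$

with constants $c_i$ depending only on $n$. We have $|w^{(r+1)}|\le C_r\gamma^rw'$. In particular, $w'$ is comparable to a constant on each interval $J$ of length $1/\gamma$. By (1.6), Young's inequality and scaling, for $i<j$ and $\eta>0$,

$$\gamma^{2(j-i)}\|\partial_x^iu\|_{L^2(J)}^2\le\eta\|\partial_x^ju\|_{L^2(J)}^2+C_\eta\gamma^{2j}\|u\|_{L^2(J)}^2 .$$

Summing over a partition of $\mathbb R$ into such intervals, with $\eta$ small, bounds the modulus of the sum over $i$ by

$$\int w'|\partial_x^ju|^2dx+C\gamma^n\int w|u|^2dx.$$

Integrate forward from $t=0$ if $j$ is odd, and backward from $t=1$ if $j$ is even. This gives $\int e^{\gamma x}|u|^2dx\le Ce^{K\gamma^n}$. As before, it follows that

$$\|u(\cdot,t)\|_{H^{n-1}([R,R+1])}\le Ce^{-\delta R^{n/(n-1)}}.$$

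*Lemma 2.3.* Using the $n$ roots $\mu_l$ of $\mu^n=-\zeta$ and $h_l=\sum_{i=0}^{n-1}\mu_l^ih^{(n-1-i)}$, we obtain (3.2) with $h^{(n-1)},h^{(n)}$ in place of $h'',h'''$. Take $\varphi=\lambda x^{1+\kappa}$ with $\kappa=1/(2n-3)$ and $\lambda\ge n$. Then $\varphi''=\kappa(1+\kappa)\lambda x^{-2(n-2)\kappa}$. For $1\le i\le n-2$, (3.1) with $\mu=0$ and weight $\varphi-i\kappa\log x$ gives

$$\lambda^2\int e^{2\varphi}x^{-2(i-1)\kappa}|h^{(i)}|^2dx\le\int e^{2\varphi}x^{-2i\kappa}|h^{(i+1)}|^2dx .$$

Chain these inequalities and repeat Step 4. This gives (2.7) for the weight $e^{2\lambda x^{1+\kappa}}$, with constant $C\lambda^{3/2-n}$, provided that the $x$-derivatives of $v$ up to order $n-1$ have finite weighted norm.

That condition holds for $v=\chi u$ because $1+\kappa<n/(n-1)$. Lemma 2.4 and the change of frame now apply as in Section 2, with $1+\kappa$ in place of $4/3$. $\square$
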